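\documentclass[preprint,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Onset of correlations for rapidly rotating bosons in a trap of arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field description of bosons in the lowest Landau level fails when the trap rotates fast enough. For a non-symmetric harmonic trap, Fetter proposed two incompatible criteria for this failure. Here the question is decided rigorously for the ground-state energy of $N$ bosons with contact interactions. Let $\omega$ be the soft normal-mode frequency, $b$ the residual stiffness in the tight direction, and $U$ the Haldane pseudopotential. As $N\to\infty$, the mean-field energy is asymptotically exact if and only if $N\omega(N\omega+b)\gg U^2$, whatever the anisotropy. While the cloud is two dimensional, the order of the mean-field error is determined exactly. The angular-momentum criterion is false, and the fragmentation criterion holds if it is evaluated with the true mean-field energy. For $U\ll b$ the cloud becomes one dimensional before it becomes correlated, and its energy is that of a trapped Lieb-Liniger gas, with a relative error that is small uniformly in $N$. At fixed $N$ and any fixed nonzero anisotropy, the ground state tends to the Tonks-Girardeau state, and not to the Laughlin state, as the rotation approaches the weak trap frequency.
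\end{abstract}
\maketitle

\section{Introduction}

A dilute Bose gas rotating close to its trap frequency occupies the lowest Landau level (LLL)~\cite{Ho}. In a symmetric trap, the mean-field ground state is a vortex array, whose energy and density profile are now well understood~\cite{NR,DS}. It gives way to correlated states when the number of vortices becomes comparable to the number $N$ of particles~\cite{CWG,RY}. Lieb, Seiringer, and Yngvason~\cite{LSY} proved that the mean-field energy is accurate up to this scale.

Less is known for a non-symmetric trap. The cloud stretches along the weak direction, and mean-field theory predicts vortex rows and then a channel with no visible vortices~\cite{SS,F07,ABL,Matv}. Fetter~\cite{F10} asked where the correlated regime begins. He obtained one answer from the angular momentum and a very different one from an argument of Dalibard involving a fragmented state. He also described a third possibility, a crossover to one dimension, and left the choice open. I know of no rigorous many-body treatment of this geometry.

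The present work gives a necessary and sufficient condition for the validity of the mean-field energy, for every anisotropy. It also identifies the correlated gas in the elongated regime. Both conclusions have heuristic precedents. The comparison of the energy per particle with $N$ times the soft frequency is due to Dalibard (as reported in~\cite{F10}) and to Aftalion, Blanc, and Lerner~\cite{ABL}. Sinha and Shlyapnikov~\cite{SS} noted that the Hamiltonian of an infinite channel takes the Lieb-Liniger form at low density. The new contributions are proofs of sufficiency and necessity, error bounds uniform in the parameters, and the resulting critical rotation rate.

Section II recalls the symmetric case and the two proposed criteria. Section III sets up the many-body problem and finds its mean-field energy scale. Section IV states the criterion and proves the two estimates that do not depend on the shape of the cloud. Section V treats the one-dimensional regime and completes the proof, using estimates collected in the Appendix.

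\section{Review of the symmetric trap and the proposed criteria}

I use the oscillator units of~\cite{F10}. The squared trap frequencies are $\omega_x^2=1-\nu^2$ and $\omega_y^2=1+\nu^2$, and the rotation frequency $\Omega>0$ enters through $\epsilon^2=\omega_x^2-\Omega^2>0$. The two-dimensional coupling constant is $g_{2d}=4\pi a_s/Z$, with scattering length $a_s>0$ and thickness $Z$.

For $\nu=0$, the filling fraction becomes of order one at $\epsilon^2\sim a_s/NZ$. Reference~\cite{LSY} bounds the relative error of the mean-field energy by a constant times $(a_s/NZ\epsilon^2)^{1/10}$, provided that $Na_s/Z\epsilon^2$ is bounded below. At fixed $N$ and sufficiently small $\epsilon$, the ground state is the Laughlin state~\cite{CWG,LS}.

For $\nu\ne0$, the two criteria of~\cite{F10} place the onset of correlations at
\begin{equation}\label{two}
\epsilon^2\sim\left(\frac{\nu a_s}{NZ}\right)^{2/3}\ \ \text{(angular momentum)},\qquad
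\epsilon^2\sim\left(\frac{a_s}{\nu NZ}\right)^{2}\ \ \text{(fragmentation)}.
\end{equation}
Both were evaluated with a two-dimensional parabolic density profile.

\section{Lowest Landau level of a non-symmetric trap}

Below, $C$ and $c$ denote positive absolute constants that may change from line to line. The notation $A\asymp B$ means $cB\le A\le CB$.

\subsection{Many-body Hamiltonian}

With $\alpha=\sqrt{\nu^4+4\Omega^2}$, the normal modes have frequencies and polarization parameters~\cite{F07,ABL,F10}
\begin{equation}
\omega_\pm^2=1+\Omega^2\mp\alpha,\qquad
\beta_\pm=\frac{2\Omega\,\omega_\pm}{\alpha\mp2\Omega^2+\nu^2}\le1 .
\end{equation}
Set $z=x'+iy'=(\alpha/\Omega\beta_-)^{1/2}(x+i\beta_-y)$. I need two one-body results from these references. First, apart from a common phase, the LLL consists of the square-integrable functions $f(z)e^{-|z|^2/4}$ with $f$ entire. Second, the energy of such a state is $\frac12\omega_-+a(\langle x'^2\rangle-\frac12)+b(\langle y'^2\rangle-\frac12)$, where
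\begin{equation}
a=\tfrac12\omega_+\beta_+\beta_-,\qquad b=\frac{\omega_+}{2\beta_+\beta_-}.
\end{equation}
Thus $a\le b$, and $\omega\equiv\omega_+=2\sqrt{ab}$.

The Bargmann transform identifies the LLL with $L^2(\mathbb R)$. The guiding-center coordinates become operators $q,p$ with $[q,p]=i$, and $\langle x'^2\rangle=\langle q^2\rangle+\frac12$, $\langle y'^2\rangle=\langle p^2\rangle+\frac12$. The two-dimensional wave function of a state $u$ is $u(z)=\langle k_z,u\rangle$, where $k_z$ is a coherent state with $\|k_z\|^2=1/2\pi$.

After dropping $N\omega_-/2$, the projected Hamiltonian for $N\ge2$ bosons is
\begin{equation}\label{H}
H=\sum_jh_j+U\sum_{i<j}W_{ij},\qquad h=aq^2+bp^2,\qquad U=\frac{\alpha}{\Omega}\,\frac{a_s}{Z},
\end{equation}
with
\begin{equation}\label{W}
W=4\pi\int d^2z\,|k_z\otimes k_z\rangle\langle k_z\otimes k_z| .
\end{equation}
The spectrum of $h$ is $\omega(m+\frac12)$, $m=0,1,\dots$. All the theorems concern the model (\ref{H}) with arbitrary $0<a\le b$ and $U>0$.

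The operator $W$ projects the relative coordinate $(q_1-q_2)/\sqrt2$ onto the Gaussian $G(q)=\pi^{-1/4}e^{-q^2/2}$. With $r=q_1-q_2$ and $X=(q_1+q_2)/2$, this reads
\begin{equation}\label{Wq}
U\langle\Psi,W_{12}\Psi\rangle=g\int dX\,dq_3\cdots dq_N\left|\int dr\,w(r)\Psi\right|^2,
\end{equation}
where $g=2\sqrt{2\pi}\,U$ and $w(r)=e^{-r^2/4}/\sqrt{4\pi}$. Since $\int w=1$, Jensen's inequality gives
\begin{equation}\label{Jensen}
UW_{12}\le g\,w(q_1-q_2).
\end{equation}

\subsection{Gaussian identities}

Mehler's formula expresses $e^{-sh}$ as an average of phase-space translations:
\begin{equation}\label{Mehler}
e^{-sh}=D_s\,\mathbb E\,e^{i(\sigma q+\tau p)},\qquad D_s=\frac1{\cosh(s\omega/2)} .
\end{equation}
Here $\sigma,\tau$ are independent centered Gaussian variables with variances $2s'a$ and $2s'b$, and $s'=(2/\omega)\tanh(s\omega/2)\le s$. In any normalized coherent state, the expectation of $e^{i(\sigma q+\tau p)}$ has modulus $e^{-(\sigma^2+\tau^2)/4}$. Hence
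\begin{equation}\label{lambda}
2\pi\langle k_z,e^{-sh}k_z\rangle\le\lambda_s\equiv\langle G,e^{-sh}G\rangle=\frac{D_s}{\sqrt{(1+s'a)(1+s'b)}} .
\end{equation}
The sum $h_1+h_2$ separates into center-of-mass and relative copies of $h$, so
\begin{equation}\label{WAW}
W(e^{-sh}\otimes e^{-sh})W=\lambda_s\,W e^{-sh_{\rm cm}} .
\end{equation}

For $\Lambda\ge\omega/2$, Eq.~(\ref{lambda}) shows that $\lambda_{1/\Lambda}\asymp\varrho(\Lambda)\equiv\sqrt{\Lambda/(\Lambda+b)}$. The projector $P_\Lambda$ onto $h\le\Lambda$ satisfies $P_\Lambda\le e^{1-h/\Lambda}$. Therefore
\begin{equation}\label{Pbound}
\langle k_z,P_\Lambda k_z\rangle\le C\varrho(\Lambda),\qquad
\|W(P_\Lambda\otimes P_\Lambda)W\|\le C\varrho(\Lambda).
\end{equation}

\subsection{Mean-field energy scale}

Let $E_0$ be the lowest eigenvalue of $H$. The mean-field (Hartree) energy is
\begin{equation}
E_H=\min_{\|\phi\|=1}N\left[\langle\phi,h\phi\rangle+\tfrac12(N-1)U\,4\pi\!\int d^2z\,|\phi(z)|^4\right]\ge E_0 .
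\end{equation}
Both minima are attained, because $h$ has compact resolvent and $W$ is bounded. I write $\mu=E_H/N$.

\begin{lemma}\label{Lmu}
Let $\mu_*>0$ solve $\mu_*^3(\mu_*+b)=(NU\omega)^2$. Then $\mu\asymp\omega+\mu_*$.
\end{lemma}

\emph{Proof.} Clearly $\mu\ge\omega/2\ge a$. A minimizer has $\langle x'^2\rangle\le2\mu/a$ and $\langle y'^2\rangle\le(\mu+b)/b$. By Chebyshev's inequality, at least half of its mass lies in a rectangle of area $C\sqrt{\mu(\mu+b)}/\omega$. Thus $\mu\ge cNU\omega/\sqrt{\mu(\mu+b)}$, which implies $\mu\ge c\mu_*$.

Conversely, take $d=\lceil\mu_*/\omega\rceil$ and $\Lambda=d\omega$. Average over unit vectors $\phi$ in the $d$-dimensional range of $P_\Lambda$. The mean of $|\phi(z)|^4$ is $2\langle k_z,P_\Lambda k_z\rangle^2/[d(d+1)]$. By (\ref{Pbound}), $\mu\le\Lambda+CNU\varrho(\Lambda)/d\le\Lambda+C\mu_*$. \hfill$\square$

For $\mu_*\gg b$ this gives the two-dimensional scale $\mu_*\asymp\sqrt{NU\omega}$. For $\mu_*\ll b$ it gives the one-dimensional scale $\mu_*\asymp(gN\sqrt a)^{2/3}$ of~\cite{ABL}.

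\section{Criterion for a correlated state}

\subsection{Statement and consequences}

Define
\begin{equation}
\Delta=1-\frac{E_0}{E_H},\qquad \eta=\frac{\mu}{N\omega}.
\end{equation}
The first quantity is the fraction of the mean-field energy removed by correlations. The second counts, roughly, the one-body states below $\mu$ per particle.

\begin{theorem}\label{T1}
There are absolute constants $c,C,C_0$ such that, for all $N\ge2$, $0<a\le b$, and $U>0$,
\begin{align}
\Delta&\le C\min\left\{\eta^{1/2},\ \eta\sqrt{1+b/\mu}\right\},\label{upper}\\
\Delta&\ge c\min\{\eta,1\}\qquad\text{if }\mu\ge C_0\,\omega.\label{lower}
\end{align}
Consequently, along any sequence of parameters with $N\to\infty$,
\begin{equation}\label{crit}
\frac{E_0}{E_H}\to1\quad\Longleftrightarrow\quad\eta\to0\quad\Longleftrightarrow\quad\frac{U^2}{N\omega(N\omega+b)}\to0 .
\end{equation}
\end{theorem}

The first equivalence follows from the two bounds, since $\mu/\omega=N\eta$ diverges whenever $\eta$ stays away from zero. For the second, put $\eta_*=\mu_*/N\omega$, so that $\eta\asymp N^{-1}+\eta_*$. The last ratio in (\ref{crit}) equals $\eta_*^3(\eta_*N\omega+b)/(N\omega+b)$, which lies between $\eta_*^3$ and $\eta_*^4$.

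Some restriction in (\ref{lower}) is necessary, because a product state is the exact ground state of a symmetric trap at very weak coupling. When $\mu\ge\max\{b,C_0\omega\}$, the two bounds match and $\Delta\asymp\min\{\eta,1\}$. For a symmetric trap, this replaces the exponent $1/10$ of~\cite{LSY} by the optimal exponent $1/2$.

To return to laboratory parameters, take $\nu,\epsilon\le\frac12$ and $u\equiv a_s/Z\le1$. Then $U\asymp u$, $b\asymp\epsilon^2+\nu^2$, and $\omega\asymp\epsilon\sqrt{\epsilon^2+\nu^2}$. Condition (\ref{crit}) is equivalent to $N\omega(U+b)\gg U^2$, and hence to $\epsilon\gg\epsilon_Q$, where
\begin{equation}\label{epsQ}
\epsilon_Q^2=
\begin{cases}
u/N, & \nu^2\le u/N,\\
u^2/(N^2\nu^2), & u/N\le\nu^2\le u,\\
u^4/(N^2\nu^6), & u\le\nu^2 .
\end{cases}
\end{equation}
The first line is the symmetric result, and the second is the fragmentation estimate in (\ref{two}). In the third range, the cloud is one dimensional at the threshold, and that estimate of $\epsilon_Q^2$ is too large by a factor of order $(\nu^2/u)^2$. The example of~\cite{F10}, with $\nu=0.5$ and $u=5\times10^{-3}$, lies in this range: it has $U\approx0.010$ and $b\approx0.16$.

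The angular-momentum criterion fails. At fixed $\nu>0$ and $u$, it predicts correlations at $\epsilon\sim N^{-1/3}$, whereas $\Delta\to0$ whenever $N\epsilon\to\infty$. Anisotropy therefore delays the onset of correlations.

\subsection{Product state of maximal overlap}

The following bound uses a bosonic analog of the maximal-overlap orbitals of quantum chemistry~\cite{Low}.

\begin{lemma}\label{Loverlap}
$E_H-E_0\le NU$.
\end{lemma}

\emph{Proof.} Let $\Psi$ be a ground state and $F(v)=\langle\Psi,v^{\otimes N}\rangle$. This function is nonzero and weakly continuous on the unit ball, so $|F|$ attains its maximum there at a unit vector $v$. For $\chi\perp v$ and complex $t$,
\[
|F(v+t\chi)|^2\le|F(v)|^2\left(1+|t|^2\|\chi\|^2\right)^N .
\]
The terms of first and second order in $t$ give
\begin{equation}\label{opt}
\langle\Psi,\chi\otimes v^{\otimes(N-1)}\rangle=0,\qquad
(N-1)\left|\langle\Psi,\chi\otimes\chi\otimes v^{\otimes(N-2)}\rangle\right|\le|F(v)|\,\|\chi\|^2 .
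\end{equation}
The first relation shows that $v$ is proportional to the contraction of $\Psi$ with $v^{\otimes(N-1)}$. In particular, $v$ lies in the domain of $h$.

Let $Q=1-|v\rangle\langle v|$, and expand $E_0F(v)=\langle\Psi,Hv^{\otimes N}\rangle$ in the number of particles orthogonal to $v$. The terms with one such particle vanish by (\ref{opt}). Equation (\ref{W}) then yields
\[
\left(E_0-\langle v^{\otimes N},Hv^{\otimes N}\rangle\right)F(v)
=2\pi UN(N-1)\int d^2z\,v(z)^2\,\langle\Psi,Qk_z\otimes Qk_z\otimes v^{\otimes(N-2)}\rangle .
\]
By (\ref{opt}) and $\|Qk_z\|^2\le1/2\pi$, the right side has modulus at most $NU|F(v)|$. \hfill$\square$

Lemma~\ref{Lmu} implies $U^2\le C\eta^2\mu(\mu+b)$. Therefore
\begin{equation}\label{2D}
\Delta\le U/\mu\le C\eta\sqrt{1+b/\mu},
\end{equation}
which is the second bound in (\ref{upper}). It also gives the first bound unless $\mu<\eta b$. Section V.B treats that case.

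\subsection{Paired trial state}

I now prove (\ref{lower}). No information about the vortex pattern of the Hartree minimizer $\phi$ is needed. Write $\varrho=\varrho(\mu)$. For large $C_0$, Lemma~\ref{Lmu} gives $\mu\asymp\mu_*$, or
\begin{equation}\label{NU}
NU\varrho\asymp\mu^2/\omega .
\end{equation}

\emph{Step 1: the pair amplitude is large at low energy.} For a two-particle vector $\Phi$, let $\|\Phi\|_1$ be the sum of its Schmidt coefficients. Its diagonal $\Phi(z,z)=\langle k_z\otimes k_z,\Phi\rangle$ is unchanged by $W$ and obeys $\int d^2z\,|\Phi(z,z)|\le\|\Phi\|_1$. Set
\[
\kappa=W(\phi\otimes\phi)=4\pi\int d^2z\,\phi(z)^2\,k_z\otimes k_z,\qquad \Phi=(A\otimes A)\kappa,
\]
with $A=e^{-sh}$ and $s=1/(16\mu)$. Then $s\omega\le\frac18$ and $D_s>0.99$.

Equations (\ref{Mehler}) and (\ref{WAW}) give
\[
\Phi(z,z)=\lambda_sD_s\,\mathbb E\,[(T\phi)(z)]^2,\qquad T=e^{i(\sigma q+\tau p)/\sqrt2}.
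\]
We have $\mathbb E\|T\phi-\phi\|^2\le s\langle\phi,h\phi\rangle\le\frac1{16}$, and $\int|(T\phi)^2-\phi^2|\le2\|T\phi-\phi\|$. It follows that $\|\Phi\|_1\ge\lambda_sD_s/2$.

Let $P=P_\Lambda$ with $\Lambda=128\mu$, so that $\|(1-P)A^{1/2}\|\le e^{-4}$. The integral for $\kappa$ and Eq.~(\ref{lambda}) give
\[
\|\Phi-(P\otimes P)\Phi\|_1\le8\pi\sup_z\|(1-P)Ak_z\|\,\|Ak_z\|\le4e^{-4}\lambda_s .
\]
Since $A$ is a contraction that commutes with $P$, we obtain $\|(P\otimes P)\kappa\|_1\ge\lambda_s/3\ge c\varrho$.

\emph{Step 2: removing the condensate orbital.} Let $P'$ project onto the vectors in the range of $P$ that are orthogonal to $\phi$. The rank of $P-P'$ is at most one, so
\[
\|(P\otimes P-P'\otimes P')\kappa\|_1\le2\|(P\otimes P)\kappa\|\le C\sqrt\varrho\,\|\kappa\|,
\]
where I used (\ref{Pbound}). Moreover, $\|\kappa\|^2\le4\mu/NU\le C\varrho\,\omega/\mu$ by (\ref{NU}). The loss is thus at most $C\varrho/\sqrt{C_0}$. For large $C_0$, the Schmidt decomposition of a symmetric vector therefore gives
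\begin{equation}\label{Takagi}
(P'\otimes P')\kappa=\sum_{j=1}^d\kappa_j\,u_j\otimes u_j,\qquad \kappa_j\ge0,\qquad\sum_j\kappa_j\ge c\varrho .
\end{equation}
The $u_j$ are orthonormal and orthogonal to $u_0\equiv\phi$, and $d\le129\mu/\omega$.

\emph{Step 3: the trial state.} Suppose first that $N\ge516\mu/\omega$, so that $N\ge4d$. Fix $0<t\le\frac12$. Independently for each $j\ge1$, give the orbital $u_j$ occupation $n_j=0$ with amplitude $\sqrt{1-t}$, or $n_j=2$ with amplitude $-\sqrt t$. Put the remaining $n_0\ge N/2$ particles in $\phi$. This is a normalized $N$-boson state.

Let $a_j$ annihilate $u_j$. Only terms of $H$ that preserve the parity of every $n_j$ contribute to the energy. They are of four kinds.
\begin{enumerate}
\item Terms involving only $u_0$ contribute at most $E_H$.
\item The other one-body terms contribute at most $2td\Lambda\le Ct\mu^2/\omega$.
\item The terms $\frac12U\kappa_j(a_j^{\dagger2}a_0^2+{\rm h.c.})$ contribute at most $-\frac12NU\sqrt t\sum_j\kappa_j$.
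\item The remaining terms are $a_i^\dagger a_j^\dagger a_ja_i$ and, for $i,j\ge1$, $a_i^{\dagger2}a_j^2$. Their coefficients are bounded by $CU\int|u_i|^2|u_j|^2$. Their expectations are bounded by $CNt$ if one index is zero, and by $Ct$ otherwise. Equation (\ref{Pbound}) gives $\sum_{j\ge1}|u_j(z)|^2\le C\varrho$, so the total is at most $CtU(N+d)\varrho$.
\end{enumerate}
With (\ref{NU}) and (\ref{Takagi}), these add up to
\[
E_0\le E_H-(c\sqrt t-Ct)\,\mu^2/\omega .
\]
A small absolute value of $t$ yields $\Delta\ge c\eta$.

If $N<516\mu/\omega$, set $N'=\lceil516\mu/\omega\rceil$ and $U'=U(N-1)/(N'-1)$. The primed problem has the same $\mu$. Tracing $N'-N$ particles out of its ground state gives a trial state for the original problem with the same energy per particle (the standard monotonicity argument~\cite{LNR}). Hence $\Delta\ge\Delta'\ge c\mu/N'\omega\ge c$. This proves (\ref{lower}).

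\section{Effectively one-dimensional gas}

\subsection{Reduction to the Lieb-Liniger model}

Let $E_{1D}(N)$ be the ground-state energy of the trapped Lieb-Liniger Hamiltonian~\cite{LL}
\begin{equation}
H_{1D}=\sum_jh_j+g\sum_{i<j}\delta(q_i-q_j),\qquad g=2\sqrt{2\pi}\,U .
\end{equation}
Define
\begin{equation}
\tilde\mu=\omega+(gN\sqrt a)^{2/3},\qquad\mu_1=\min\{\tilde\mu,N\omega\}.
\end{equation}
These are the familiar energy scales of a trapped one-dimensional gas~\cite{PSW,LSY1D}. The Appendix proves that
\begin{equation}\label{incr}
E_{1D}(N)\asymp N\mu_1,\qquad E_{1D}(m+1)-E_{1D}(m)\le C\mu_1\quad(0\le m<N).
\end{equation}

\begin{theorem}\label{T2}
For all parameters,
\begin{equation}\label{LLlow}
E_0\ge(1-C\mu_1/b)\,E_{1D}(N).
\end{equation}
If $U\le b$ and $\mu_1\le b$, then also
\begin{equation}\label{LLup}
E_0\le\left[1+C(U/b)^{1/2}+C(\mu_1/b)^{1/4}\right]E_{1D}(N).
\end{equation}
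\end{theorem}

Suppose that $U\ll b$. At and beyond the threshold $N\omega\sim U^2/b$, one has $\mu_1\le CU^2/b$. The Lieb-Liniger energy then describes the entire correlated regime with relative error $O(\sqrt{U/b})$, for any number of particles.

\emph{Proof of (\ref{LLlow}).} Let $S=e^{-p^2/2}$. In pair coordinates, $S\otimes S=e^{-p_r^2}e^{-p_X^2/4}$. The first factor is convolution with $w(r)$, and the second is a contraction. Comparison with (\ref{Wq}) gives the form inequality
\begin{equation}\label{SWS}
g\,(S\otimes S)\,\delta(q_1-q_2)\,(S\otimes S)\le UW .
\end{equation}
Also $qS=S(q-ip)$ and $(q+ip)(q-ip)=q^2+p^2+1$, so that $ShS\le h+a(p^2+1)$.

Now use localization in Fock space~\cite{Lewin}. Apply the isometry $f\mapsto Sf\oplus(1-S^2)^{1/2}f$ to every particle of a ground state $\Psi$ of $H$, and trace out the particles in the second summand. The result is a mixture of $m$-boson states $\Gamma_m$ with probabilities $\pi_m$. Its one- and two-body density matrices are those of $\Psi$, conjugated by $S$ and $S\otimes S$. Since $\sum_j\langle p_j^2\rangle\le E_0/b$ and $1-S^2\le p^2$,
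\begin{equation}\label{loc}
\sum_m\pi_m{\rm Tr}\,(\Gamma_mH_{1D})\le\left(1+\frac ab\right)E_0+Na,\qquad
\sum_m\pi_m(N-m)\le\frac{E_0}b .
\end{equation}
By (\ref{incr}), the first sum is at least $E_{1D}(N)-C\mu_1E_0/b$. Finally, $a\le\mu_1$ and $Na=N\omega^2/4b\le C(\mu_1/b)E_{1D}(N)$. Rearranging gives (\ref{LLlow}). \hfill$\square$

\emph{Proof of (\ref{LLup}).} Use the real normalized ground state $\Psi$ of $H_{1D}$ as a trial state. Put $\xi=\sqrt{b/\mu_1}\ge1$, and define
\[
f_{ij}=e^{-|q_i-q_j|/\xi},\qquad K_{ij}=\int f_{ij}\left(|\partial_i\Psi|^2+|\partial_j\Psi|^2\right).
\]
With $\bar w(r)=\int_{|r|}^\infty w$,
\[
\int dr\,w\Psi-\Psi|_{r=0}=\int dr\,{\rm sgn}(r)\,\bar w(r)\,\partial_r\Psi .
\]
The integral $\int dr\,\bar w^2e^{|r|/\xi}$ is bounded uniformly for $\xi\ge1$. The Schwarz and triangle inequalities in (\ref{Wq}) therefore give
\begin{equation}\label{tri}
\Big(U\sum_{i<j}\langle W_{ij}\rangle\Big)^{1/2}\le\Big(g\sum_{i<j}\langle\delta(q_i-q_j)\rangle\Big)^{1/2}+C\Big(g\sum_{i<j}K_{ij}\Big)^{1/2}.
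\end{equation}

To bound $K_{12}$, test the eigenvalue equation with $f_{12}\Psi$, as for the Schr\"odinger inequalities of~\cite{HO}. The part of $H_{1D}$ that involves only particles $3,\dots,N$ contributes at least $E_{1D}(N-2)\langle f_{12}\rangle$. The other potential terms are nonnegative. Hence
\[
bK_{12}-\frac b\xi\sqrt{2K_{12}\langle f_{12}\rangle}\le\left[E_{1D}(N)-E_{1D}(N-2)\right]\langle f_{12}\rangle .
\]
Equation (\ref{incr}) then shows that $K_{12}\le C\langle f_{12}\rangle/\xi^2$.

Divide the line into intervals $I$ of length $\xi$, containing $k_I$ particles. Then $\sum_{i<j}f_{ij}\le C\sum_Ik_I^2$. The local energy bound (\ref{excl2}) gives
\[
\Big\langle\sum_Ik_I^2\Big\rangle\le N+C\left(\frac\xi g+\frac{\xi^2}b\right)E_{1D}(N)\le CN\left(1+\frac{\mu_1\xi}g\right).
\]
Consequently, $g\sum_{i<j}K_{ij}\le CN\mu_1(g/b+1/\xi)$. Inserting this in (\ref{tri}) proves (\ref{LLup}), because the one-body parts of $H$ and $H_{1D}$ coincide. \hfill$\square$

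\subsection{Completion of the proof of Theorem~\ref{T1}}

It remains to show that $\Delta\le C\eta^{1/2}$ when $\mu<\eta b$. Since $\Delta\le1$, we may assume that $\eta$ is smaller than any fixed absolute constant. Then $\mu\le b$, and Lemma~\ref{Lmu} gives $\mu\asymp\tilde\mu\ge\mu_1$.

Let $E_{GP}$ be the minimum of $N\langle\varphi,h\varphi\rangle+\frac12gN^2\int dq\,|\varphi|^4$ over normalized $\varphi\in L^2(\mathbb R)$. Equation (\ref{Jensen}) and Young's inequality imply $E_H\le E_{GP}$. The Appendix shows that, for sufficiently small $\tilde\mu/N\omega$,
\begin{equation}\label{GP}
E_{1D}(N)\ge E_{GP}-CN\tilde\mu\,(\tilde\mu/N\omega)^{1/2}.
\end{equation}
Combining this with (\ref{LLlow}) gives $\Delta\le C(\mu/b+\eta^{1/2})\le C\eta^{1/2}$. \hfill$\square$

\subsection{Limit of critical rotation}

At fixed $0<\nu<1$, the parameters $b$ and $U$ have positive limits as $\epsilon\to0$, while $\omega\to0$. The next result requires no smallness of $U/b$.

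\begin{theorem}\label{T3}
Fix $N$, and let $\omega\to0$ while $b$ and $U$ tend to positive limits. Then $E_0/\omega\to N^2/2$. In the variables $\tilde q_j=(\omega/2b)^{1/2}q_j$, every normalized ground state converges in norm, up to a phase, to the Tonks-Girardeau state
\[
\Psi_{TG}\propto\prod_{i<j}|\tilde q_i-\tilde q_j|\,\prod_je^{-\tilde q_j^2/2}.
\]
\end{theorem}

\emph{Proof.} In these variables, $h/\omega=(\tilde p^2+\tilde q^2)/2$, and the coupling constant of $H_{1D}/\omega$ is $g/\sqrt{2b\omega}\to\infty$. Among symmetric functions that vanish when two coordinates coincide, $\Psi_{TG}$ is the unique minimizer of the oscillator energy, with value $N^2/2$~\cite{Gir}.

Approximate $\Psi_{TG}$ in energy norm by a fixed smooth function supported away from the coincidence planes. By (\ref{Jensen}), its interaction energy in $H$ is exponentially small in $1/\omega$. Thus $\limsup E_0/\omega\le N^2/2$.

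For a ground state $\Psi$, put $\Psi_S=S^{\otimes N}\Psi$. Then $\|\Psi-\Psi_S\|^2\le1-\|\Psi_S\|^2\le E_0/b\to0$. The term $m=N$ in (\ref{loc}) gives $\langle\Psi_S,H_{1D}\Psi_S\rangle\le E_0+o(\omega)$.

The rescaled functions $\Psi_S$ therefore have bounded oscillator energy and form a precompact set in $L^2$. Every limit point is normalized and vanishes on the coincidence planes. By lower semicontinuity, its oscillator energy is at most the corresponding lower limit of $E_0/\omega$. Both assertions follow. \hfill$\square$

In a symmetric trap, the Laughlin state instead gives $E_0/\omega=N(N-1)+N/2$. The limits $\nu\to0$ and $\epsilon\to0$ do not commute.

\section{Conclusions and outlook}

For a large number of bosons in the LLL of any harmonic trap, the mean-field energy is accurate precisely when $N\omega\gg U^2/(U+b)$. Equation (\ref{epsQ}) gives the corresponding rotation rate.

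This result sorts out the three scenarios of~\cite{F10}. The angular-momentum criterion does not hold. The fragmentation estimate has the correct order for $a_s/NZ\lesssim\nu^2\lesssim a_s/Z$. For $\nu^2\gg a_s/Z$, the one-dimensional crossover comes first, and the gas later acquires the energy of a correlated Lieb-Liniger fluid. A trap meant to reach the correlated regime at the same rotation rate as a symmetric one must have $\nu^2\lesssim a_s/NZ$.

The theorems concern the projected Hamiltonian (\ref{H}), whose use for real atoms requires $\mu\ll\omega_-$. The criterion is stated in terms of energy. It does not determine a critical filling fraction, the existence of a sharp phase transition, or the condensate fraction.

Two further questions remain. For $\mu\ll b$, the upper and lower bounds on $\Delta$ do not have the same order, and I expect the lower one to be correct. For $U\gtrsim b$ and large $N$, the states that lie between the vortex array and the Tonks-Girardeau limit have not been identified here.

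\appendix
\section{Estimates for the trapped Lieb-Liniger gas}

The arguments use division into Neumann boxes, as in~\cite{LSY1D}, and a local exclusion bound of the type used in~\cite{LuS}.

\subsection{Energy in an interval}

Let $E^{\rm N}_k(\ell)$ be the lowest value of the form $b\sum_j\|\partial_j\Psi\|^2+g\sum_{i<j}\langle\delta(q_i-q_j)\rangle$ for $k$ particles in an interval of length $\ell$, with no boundary condition and $\|\Psi\|=1$. Integrating $\partial_i\Psi$ from the point $q_i=q_j$ gives
\[
1\le\sqrt\ell\,\langle\delta(q_i-q_j)\rangle^{1/2}+\ell\,\|\partial_i\Psi\| .
\]
By the Schwarz inequality, for $k\ge2$,
\[
1\le\left[\frac\ell g+\frac{(k-1)\ell^2}b\right]\left[g\langle\delta(q_i-q_j)\rangle+\frac{b\,\|\partial_i\Psi\|^2}{k-1}\right].
\]
Summing over ordered pairs yields
\begin{equation}\label{excl1}
E^{\rm N}_k(\ell)\ge\frac{g}{2\ell}\,\frac{k(k-1)}{1+(k-1)g\ell/b}.
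\end{equation}

In particular, each particle that shares an interval costs at least $\frac12(\ell/g+\ell^2/b)^{-1}$. Now divide the interval into $\lfloor k/2\rfloor$ equal cells, each of length at most $3\ell/k$. In every assignment of particles to cells, at least $k/2$ particles share a cell. Therefore
\begin{equation}\label{excl2}
E^{\rm N}_k(\ell)\ge c\,k^2\min\left\{\frac g\ell,\frac{kb}{\ell^2}\right\}\qquad(k\ge2).
\end{equation}

\subsection{Proof of Eq.~(\ref{incr})}

For any $R>0$, either at least $N/2$ particles have $|q|>R$, or more than $N/2$ lie in $[-R,R]$. Equation (\ref{excl2}) gives
\[
E_{1D}(N)\ge cN\min\{aR^2,\ gN/R,\ bN^2/R^2\}.
\]
Choose $aR^2=\min\{(gN\sqrt a)^{2/3},N\omega/2\}$. Together with $E_{1D}(N)\ge N\omega/2$, this proves $E_{1D}(N)\ge cN\mu_1$.

For the increments, recall that the bosonic ground state of $H_{1D}$ is positive and is also the ground state without a symmetry constraint. Let $\Psi_m$ be the $m$-particle ground state. The trial function $\Psi_m\,v(q_0,\dots,q_m)$, with $v$ real and Lipschitz, gives
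\[
E_{1D}(m+1)-E_{1D}(m)\le\frac{\int\Psi_m^2\left\{b|\nabla v|^2+\left[aq_0^2+g\sum_{j\ge1}\delta(q_0-q_j)\right]v^2\right\}}{\int\Psi_m^2v^2}.
\]
First take $v=v_R(q_0)\equiv R^{-1/2}G(q_0/R)$. The quotient is at most $C(b/R^2+aR^2+gN/R)$, which is at most $C\tilde\mu$ for $aR^2=\tilde\mu$.

Next take $v=v_R(q_0)\min\{1,(4N/R)\min_{j\ge1}|q_0-q_j|\}$. The contact terms vanish, and $\int dq_0\,v^2\ge\frac12$. The quotient is at most $C(aR^2+bN^2/R^2)$, which is at most $CN\omega$ for $aR^2=N\omega$.

These two choices bound each increment by $C\mu_1$. Summing the increments gives $E_{1D}(N)\le CN\mu_1$.

\subsection{Proof of Eq.~(\ref{GP})}

Let $\varphi>0$ minimize the functional that defines $E_{GP}$, and put $\rho=N\varphi^2$. Then $\varphi$ is the ground state of $h+g\rho$. Its eigenvalue $\mu_c$ satisfies
\[
N\mu_c=E_{GP}+\frac g2\int\rho^2\le CN\tilde\mu,
\]
where the last bound follows from the trial function $v_R$ above.

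Evaluating the eigenvalue equation at the maximum $M$ of $\varphi$ shows that $g\rho\le\mu_c$. The same equation gives $\varphi''\ge-\mu_cM/b$. Since $0\le\varphi\le M$, Taylor's formula implies $\varphi'^2\le2\mu_cM^2/b$. Thus $g|\rho'|\le C\tilde\mu\sqrt{\tilde\mu/b}$.

Set $\theta=(\tilde\mu/N\omega)^{1/2}$, and divide the line into intervals $I$ of length $\ell=\theta\sqrt{b/\tilde\mu}$. With $n_I=\int_I\rho$, we have $g|\rho-n_I/\ell|\le C\theta\tilde\mu$ on $I$.

Apply (\ref{excl1}) to the interaction plus a fraction $\theta$ of the kinetic energy, that is, with $b$ replaced by $\theta b$. Put $\gamma=g\ell/\theta b$, so that $\gamma n_I\le C\theta\le\frac14$ for small $\theta$. An interval with $k$ particles has energy at least $(g/\ell)\{k^2/[2(1+\gamma k)]-k/2\}$. Moreover, for $\gamma n\le\frac14$,
\[
\frac{k^2}{2(1+\gamma k)}\ge nk-\frac{n^2}2(1+4\gamma n).
\]
Indeed, the left side is at least $nk$ when $k\ge4n$. When $k\le4n$, replace $\gamma k$ by $4\gamma n$ and complete the square.

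Use this inequality with $n=n_I$, together with $\sum_In_I^2/\ell\le\int\rho^2$. The result is
\[
H_{1D}\ge\sum_j\left[(1-\theta)bp_j^2+aq_j^2+g\rho(q_j)\right]-CN\theta\tilde\mu-\frac{gN}{2\ell}-(1+C\theta)\frac g2\int\rho^2 .
\]
Each one-body operator in the sum is at least $(1-\theta)\mu_c$. Finally, $gN\sqrt a\le\tilde\mu^{3/2}$ implies $g/\ell\le2\theta\tilde\mu$. Hence $E_{1D}(N)\ge E_{GP}-CN\theta\tilde\mu$, which is (\ref{GP}).

\begin{thebibliography}{99}
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. {\bf 87}, 060403 (2001).
\bibitem{NR} D.-T. Nguyen and N. Rougerie, arXiv:2201.04418.
\bibitem{DS} G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.
\bibitem{CWG} N. R. Cooper, N. K. Wilkin, and J. M. F. Gunn, Phys. Rev. Lett. {\bf 87}, 120405 (2001).
\bibitem{RY} N. Rougerie and J. Yngvason, arXiv:2209.14215.
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A {\bf 79}, 063626 (2009); arXiv:0904.1750.
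\bibitem{SS} S. Sinha and G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 94}, 150401 (2005).
\bibitem{F07} A. L. Fetter, Phys. Rev. A {\bf 75}, 013620 (2007).
\bibitem{ABL} A. Aftalion, X. Blanc, and N. Lerner, Phys. Rev. A {\bf 79}, 011603(R) (2009).
\bibitem{Matv} S. I. Matveenko, D. Kovrizhin, S. Ouvry, and G. V. Shlyapnikov, arXiv:0908.2172.
\bibitem{F10} A. L. Fetter, \emph{Bose-Einstein condensate in a rapidly rotating non-symmetric trap}, arXiv:0912.5359.
\bibitem{LS} M. Lewin and R. Seiringer, J. Stat. Phys. {\bf 137}, 1040 (2009); arXiv:0906.0741.
\bibitem{Low} P.-O. L\"owdin, J. Math. Phys. {\bf 3}, 1171 (1962).
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. {\bf 254}, 570 (2014).
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{PSW} D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. {\bf 85}, 3745 (2000).
\bibitem{LSY1D} E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. {\bf 244}, 347 (2004).
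\bibitem{Lewin} M. Lewin, J. Funct. Anal. {\bf 260}, 3535 (2011).
\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A {\bf 16}, 1782 (1977).
\bibitem{Gir} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{LuS} D. Lundholm and J. P. Solovej, Ann. Henri Poincar\'e {\bf 15}, 1061 (2014).
\end{thebibliography}
\end{document}
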